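\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \C{{\mathbb C}}
\def \p{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \N{{\cal N}}

\begin{document}

\title{The dynamical degrees of Voisin's map\\ for special cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $V=\{F=0\}\subset\p^5$ be a smooth complex cubic and let $X$ be its
variety of lines. By \cite{BD}, $X$ is a holomorphic symplectic fourfold.
We write $\sigma$ for the symplectic form, $H$ for the Pl\"ucker class, and
$\Delta$ for the class of the Lagrangian surface of lines in a general
hyperplane. For a general line $l\subset V$, exactly one plane cuts out on
$V$ a cycle of the form $2l+l'$. Voisin \cite{V} introduced the rational map
$f:X\dashrightarrow X$, $l\mapsto l'$, and proved that $f^*\sigma=-2\sigma$,
so that $f$ has degree 16.

The {\it dynamical degrees} of $f$ are the numbers
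$$\lambda_k=\lim_{n\to\infty}\big((f^n)^*H^k\cdot H^{4-k}\big)^{1/n}.$$
The limit exists because the intersection numbers are submultiplicative up to
a constant \cite{DS}, and the sequence $\lambda_k$ is log-concave. One calls
$f$ {\it cohomologically hyperbolic} if the maximum of the $\lambda_k$ is
attained only once, and {\it algebraically stable} if $(f^n)^*=(f^*)^n$ on
cohomology for all $n$.

Amerik \cite{A} proved that for a {\it sufficiently general} $V$ the map $f$
is algebraically stable and satisfies
\begin{equation}\label{am}
f^*H=7H,\quad f^*H^2=4H^2+45\Delta,\quad f^*\Delta=31\Delta,\quad
f^*H^3=28H^3 .
\end{equation}
Its dynamical degrees are therefore $7,31,28,16$. Shen and Vial
\cite[\S21]{SV} later described $f^*$ on cohomology and on Chow groups for
cubics without planes. Gounelas and Kouvidakis \cite{GK} studied the
indeterminacy of $f$ for the Fermat cubic. By Xie's semicontinuity theorem
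\cite{X}, the $\lambda_k$ can only drop under specialization. To our
knowledge, it was not known where they drop, or by how much.

In this note we determine exactly for which cubics Amerik's theorem holds. For
{\it every} smooth $V$ we show that $\lambda_1=7$ and $\lambda_3=28$, and that
$$\lambda_2=31\iff f\ \hbox{is algebraically stable}\iff
V\ \hbox{contains no plane}.$$
We then compute $\lambda_2$ in cases where stability fails. If $V$ contains a
plane, then $\lambda_2\le\lambda_*$, where $\lambda_*=30.96\ldots$ is the
positive root of
$$\chi(\lambda)=\lambda^4-22\lambda^3-330\lambda^2+1748\lambda-3872 .$$
This bound is optimal: a very general cubic containing a plane attains it. For
the Fermat cubic we find $\lambda_2=(17+3\sqrt{57})/2=19.82\ldots$, so that the
dominant degree there is $\lambda_3$. These results are Theorems 4 and 11. We
do not compute $\lambda_2$ for the remaining cubics with planes.

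The use of $\sigma$ to control the indeterminacy goes back to an argument of
Voisin given in \cite[Lemma 2]{A}. Here it shows that only Lagrangian surfaces
can destroy stability. When such surfaces occur, we record both the class of an
iterated inverse image and the curves along which it meets them. This gives
recurrences from which $\lambda_2$ can be read off.

\

{\bf 1. Algebraic stability and planes}

\

A line in a given plane and its equation are denoted by the same letter. A
plane $\Pi\supset l$ is {\it tangent along} $l$ if $l^2$ divides $F|_\Pi$. We
use the following facts, valid for all smooth $V$ (\cite{CG},
\cite[Chapter 2]{H}). Either the tangent plane along $l$ is unique, or the
tangent planes form a pencil filling a three-space $\Theta_l$. In the latter
case $l$ is {\it of the second kind}, and the Gauss map of $V$, which is
finite, sends $l$ onto the pencil of hyperplanes containing $\Theta_l$. The
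lines of the second kind form a surface $S\subset X$.

The cubic contains finitely many planes $P$ (see \cite{DIO}). The lines in $P$
form a Lagrangian plane $P^\vee\subset X$. Put $I=S\cup\bigcup_PP^\vee$. On
$X\setminus I$ the map $f$ is regular, and it is \'etale there because
$f^*\sigma=-2\sigma$.

As in \cite{GK}, let $Y$ be the scheme of triples $(l,\Pi,l')$ with
$l,l'\subset\Pi$ and $F|_\Pi\in\C\, l^2l'$. It is the zero scheme of a section
of a bundle of rank 9 on a smooth variety of dimension 13. The triples with
$l\in S$ and $\Pi\not\subset V$ depend on at most three parameters. Hence $Y$
has pure dimension four, and
$$Y=\Gamma\cup\bigcup_P\,(P^\vee\times P^\vee),$$
where $\Gamma$ is the closure of the part lying over $X\setminus I$. Let
$\pi,g:\Gamma\to X$ be given by $l$ and $l'$, so that $f^*=\pi_*g^*$.

Let $P=\{y_0=y_1=y_2=0\}$ be a plane in $V$, and write
$F=\sum y_iQ_i(x)+O(y^2)$. Since $V$ is smooth, the net
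$\N=\langle Q_0,Q_1,Q_2\rangle$ has no base point. So the $Q_i$ have no linear
syzygy, and the cubics in their ideal form the kernel of a linear form
$\kappa$. By Macaulay duality, a conic $q$ lies in $\N$ if and only if
$\kappa(q\,\cdot)=0$. Put $P^\circ=\{l\in P^\vee: l^2\notin\N\}$.

\medskip

{\bf Lemma 1:} {\it (a) $J=S\cap P^\vee$ is the cubic curve of those $l$ for
which $lm\in\N$ for some line $m$. This $m$ is unique. If $l\in J\cap P^\circ$,
then $J$ is smooth at $l$, with tangent line $\kappa(m^2\,\cdot)=0$.

(b) $P$ is a reduced point of the scheme of planes in $V$, and
$P^\vee\times P^\vee$ has multiplicity one in $Y$. It cuts on $\Gamma$ the
Cartier divisor $E_P=\{\kappa(l^2l')=0\}$, whose normal bundle is
${\cal O}(-2,-1)$.

(c) At a point $(l,l')\in E_P$ with $l\in P^\circ$, both $E_P$ and $\Gamma$ are
smooth, and the ideal of $P^\vee$ pulls back under $g$ to the ideal of $E_P$.
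The same holds for $\pi$ if $ll'\notin\N$.}

\medskip

{\it Proof:} The partial derivatives of $F$ along $l$ span $\N|_l$. So $l\in S$
if and only if a member of $\N$ contains $l$, that is, the bilinear form
$\kappa(l\,\cdot\,\cdot)$ is degenerate. Two independent members containing
$l$ would force a base point, so its kernel is spanned by a single $m$. The
differential of the determinant at $l$ is then a non-zero multiple of
$\kappa(m^2\,\cdot)$. It vanishes only if $m^2\in\N$, and then $m=l$ by
uniqueness. This proves (a).

A plane $\Pi$ near $P$ is the graph of a linear map $y=\varphi(x)$, and
$F|_\Pi=\sum\varphi_iQ_i+O(\varphi^2)$. Thus $\varphi\mapsto F|_\Pi$ embeds the
germ $(\C^9,0)$ in the space of ternary cubics, as a smooth hypersurface
tangent to $\ker\kappa$. Write $F|_\Pi=t\,l^2l'$, where $t$ is a fiber
coordinate on ${\cal O}(-2,-1)$. Near the zero section, $Y$ has the equation
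$$t\,\big(\kappa(l^2l')+O(t)\big)=0 .$$
This gives (b) and the smoothness in (c). On $\Gamma$ we have
$\varphi=t\psi+O(t^2)$, with $\sum\psi_iQ_i=l^2l'$ along $E_P$. The two ideals
in (c) are generated by the entries of $\varphi|_{l'}$ and of $\varphi|_l$.
Finally, $\psi|_{l'}=0$ means $l^2\in\N$, and $\psi|_l=0$ means $ll'\in\N$.

\medskip

The variety $\Gamma$ is obtained from the variety of tangent pairs $(l,\Pi)$
by blowing up the zero scheme of $F|_\Pi$. By (b), this scheme is the reduced
union of the surfaces $\{\Pi=P\}$. In particular, over $X\setminus S$ the map
$\pi$ is the blow-up of the planes $P^\vee$.

A point $o\in V$ is an {\it Eckardt point} if $V\cap T_oV$ is a cone with
vertex $o$. The lines through $o$ then form a smooth cubic surface
$\Sigma_o\subset S$, which is Lagrangian. Its 27 lines give 27 planes in $V$.
For general $l\in\Sigma_o$, the map $g$ sends $\pi^{-1}(l)$ birationally onto
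the section of $\Sigma_o$ by its tangent plane at $l$.

\medskip

{\bf Lemma 2:} {\it Every Lagrangian component of $S$ is a surface $\Sigma_o$.}

\medskip

{\it Proof:} Let $\Lambda$ be such a component. By Lemma 1(a), a general
$l\in\Lambda$ lies in no plane of $V$. The cubic surface $W_l=V\cap\Theta_l$ is
singular along $l$, so it is reduced and irreducible. It is swept out by lines
residual to $l$. Since $g^*\sigma=-2\pi^*\sigma$, the form $\sigma$ vanishes on
the family of all these residual lines. This family thus has dimension at most
two, and the $W_l$ sweep out at most a threefold.

We now use a classical argument of C. Segre. Map the fivefold
$\{(l,x):x\in\Theta_l\}$ to $\p^5$. Along a general $\Theta_l$, the Jacobian is
a $2\times2$ determinant of linear forms. It vanishes on the irreducible cubic
$W_l$, because the divisor formed by the $W_l$ is contracted. So it vanishes
identically. The $\Theta_l$, which depend on two parameters since the Gauss
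map is finite, therefore sweep out a hypersurface. Its section by a general
$\p^3$ is an irreducible surface with a two-parameter family of lines. Hence
the hypersurface is a hyperplane $H_0$.

Each $l\in\Lambda$ now contains a point at which $H_0$ is tangent to $V$. There
are finitely many such points, so all the $l$ pass through one of them. They
fill the irreducible threefold $V\cap H_0$, which is therefore a cone.

\medskip

A {\it chain} is a sequence of lines $z_0,\dots,z_n$ in which each pair
$(z_i,z_{i+1})$ comes from a point of $Y$. Let $C_n\subset X\times X$ be the
closed set of the pairs $(z_0,z_n)$, and let $C_n(z)$ be its fiber over
$z_0=z$. Let $I_n$ be the set of points whose orbit meets $I$ before time $n$.
Since $f$ is \'etale outside $I$, the set $I_n$ is closed of dimension at most
two. Over $X\setminus I_n$, the set $C_n$ is the graph of $f^n$.

\medskip

{\bf Lemma 3:} {\it We have $\dim C_n=4$. A four-dimensional component other
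than the graph of $f^n$ is a product $\Lambda\times\Lambda'$ of Lagrangian
surfaces, with $\Lambda\subset I_n$.}

\medskip

{\it Proof:} The identity $z_1^*\sigma=-2z_0^*\sigma$ holds on a resolution of
$\Gamma$ and on each $P^\vee\times P^\vee$. Hence it holds on every smooth
variety mapping to $Y$. So $C_n$ is isotropic for the symplectic form
$z_n^*\sigma-(-2)^nz_0^*\sigma$, and $\dim C_n\le4$.

An extra four-dimensional component $M$ lies over $I_n$. At a general point its
tangent space contains a subspace $0\oplus K$ with $\dim K\ge2$. The second
projection of the tangent space contains $K$ and is $\sigma$-orthogonal to $K$.
So it equals $K$, and $K$ is Lagrangian. Thus both projections of $M$ are
surfaces, $M$ is their product, and both are Lagrangian.

\medskip

From now on, $L_0\subset X$ is either a very general intersection of two
Pl\"ucker hyperplanes, or the surface of lines in a very general hyperplane.
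In both cases it is the zero set of a section of a globally generated bundle.
So it meets properly any countable collection of subvarieties fixed in advance.
Let $L_n$ be the closure of its inverse image under $f^n$ in $X\setminus I_n$.
Then $[L_n]=(f^n)^*[L_0]$, no component of $L_n$ lies in $I$, and $C_n(z)$
meets $L_0$ for every $z\in L_n$.

If $z$ is a general point of a non-Lagrangian component of $S$, then
$\dim C_{n+1}(z)\le1$ by Lemma 3, so $z\notin\pi(g^{-1}L_n)$. Writing $g^!$ for
the refined pull-back of cycles \cite{F}, we obtain from Lemma 2
\begin{equation}\label{eff}
\pi_*g^!L_n=L_{n+1}+\sum_Pd_P\,P^\vee+\sum_ob_o\,\Sigma_o ,
\end{equation}
with coefficients depending on $n$. For $\Lambda=P^\vee$ or $\Sigma_o$, the
general fibers of $\pi$ over $\Lambda$ are irreducible curves whose images
sweep out $\Lambda\not\subset L_n$. So $g^{-1}L_n$ has the expected dimension
over a general point of $\Lambda$. The coefficient of $\Lambda$ is therefore
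non-negative, and it is positive if these images meet $L_n$.

\medskip

{\bf Theorem 4:} {\it For every smooth $V$ one has $(f^n)^*=(f^*)^n$ on
$H^k(X)$ for $k\ne4$. The map $f$ is algebraically stable if and only if $V$
contains no plane.}

\medskip

{\it Proof:} The operator $(f^*)^n$ is induced by a four-cycle supported on
$C_n$, in which the graph of $f^n$ has coefficient one. By Lemma 3 the other
components are products of surfaces, and these act only on $H^4$. If $V$
contains no plane, then $I$ contains no Lagrangian surface by Lemma 2. Neither
does $I_n$, so there are no other components.

Suppose that $V$ contains a plane $P$, and take $l'\in L_0\cap P^\vee$. Then
$L_1=\pi(g^{-1}L_0)$ contains the conic $\{l:\kappa(l^2l')=0\}$, which meets
every line of $P^\vee$. Hence $d_P>0$ in (\ref{eff}) for $n=1$, and
$(f^*)^2[L_0]\ne(f^2)^*[L_0]$.

\

{\bf 2. Some classes and cycles on $X$}

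\

Let $T$ be the pull-back operator of the correspondence $Y$. With
$p=[P^\vee]$, Lemma 1(b) gives
$$T\alpha=f^*\alpha+\sum_P(p\cdot\alpha)\,p\qquad\hbox{for }\alpha\in H^4(X),$$
and $T=f^*$ in the other degrees. The schemes $Y$ form a flat family over the
space of smooth cubics. So $T$ is deformation invariant, and it satisfies
(\ref{am}) for every smooth $V$.

Let $H^2_0\subset H^2(X,\Q)$ be the primitive part. We recall from \cite{BD}
and \cite[Chapter 6]{H} that $H^4(X,\Q)=S^2H^2(X,\Q)$. The Abel--Jacobi map
$AJ$ identifies the primitive part of $H^4(V,\Q)$ with $H^2_0$, and for
primitive classes $H^2\cdot AJ(a)\cdot AJ(a')=-6\,a\cdot a'$. Also
$\Delta^2=27$ and $H^2\Delta=45$ by \cite{A}. The eigenvalues in the next lemma
are those found in \cite[\S21]{SV}.

\medskip

{\bf Lemma 5:} {\it There is an orthogonal decomposition
$$H^4(X,\Q)=\Q\Delta\oplus H\cdot H^2_0\oplus S^2H^2_0,$$
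and $T$ acts on the summands by $31$, $-14$ and $4$. The three components of
$p$ have squares $1/27$, $-4/9$ and $92/27$. The class of $\Sigma_o$ lies in
the third summand, and}
\begin{equation}\label{cone}
\Delta=6[\Sigma_o]+\sum_{P\ni o}p .
\end{equation}

{\it Proof:} For the first assertion we may take $V$ very general, so that the
Hodge structure $H^2_0$ is irreducible. Then $g^*=-2\pi^*$ on $H^2_0$, because
this holds for $\sigma$. Together with (\ref{am}) this gives the eigenvalues,
and the decomposition follows by counting dimensions. In the same way
$\Delta\cdot\sigma=0$ gives $\Delta\cdot H^2_0=0$. The last two summands are
orthogonal by the Fujiki relation.

We have $p\cdot\Delta=1$ and $p^2=3$. A pencil of lines in $P$ sweeps out $P$,
so $p\cdot H\cdot AJ(a)=P\cdot a$. The second component of $p$ is therefore
$-\frac16H\cdot AJ(P_0)$, where $P_0$ is the primitive part of $[P]$. Since
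$P_0^2=8/3$, the three squares are as stated.

Next, $\Sigma_o\cdot\Delta=0$. A hyperplane section of $\Sigma_o$ sweeps out a
linear section of $V$, so $\Sigma_o$ is also orthogonal to $H\cdot H^2_0$. The
lines in $T_oV$ form the union of $\Sigma_o$ and of the 27 planes $P^\vee$
with $o\in P$. So $\Delta$ is a combination of these surfaces with positive
integer coefficients. Intersecting with $\Delta$, and then with $H^2$, gives
(\ref{cone}).

\medskip

Let $\Lambda$ be one of the surfaces $P^\vee$, $\Sigma_o$. Let
$\beta:\tilde X\to X$ be its blow-up, with exceptional divisor $\tilde E$, and
put $\tilde f=f\circ\beta$. For a surface $L\not\supset\Lambda$ with strict
transform $\tilde L$, set
$$D_\Lambda(L)=\beta_*(\tilde E\cdot\tilde L).$$
This is an effective divisor on $\Lambda$, supported on the curves of
$L\cap\Lambda$. The blow-up formula \cite[Theorem 6.7]{F} reads
\begin{equation}\label{bl}
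\beta^!L=\tilde L+(\beta|_{\tilde E})^*D_\Lambda(L).
\end{equation}
Since $kH-\tilde E$ is nef for some $k$, we have
$H\cdot D_\Lambda(L)\le k\,H^2\cdot L$.

\medskip

{\bf Lemma 6:} {\it Near a point of $\tilde E$ where $\tilde f$ is regular, the
part of the cycle $\tilde f^!L$ contained in $\tilde E$ is
$(\tilde f|_{\tilde E})^*D_\Lambda(L)$.}

\medskip

{\it Proof:} We know that $\tilde f(\tilde E)\subset\Lambda$. Let $t$ be a
local coordinate defining $\tilde E$. For $\tau$ tangent to $\tilde E$,
$$\sigma(\tilde f_*\partial_t,\tilde f_*\tau)
=-2\,\sigma(\beta_*\partial_t,\beta_*\tau).$$
As $\Lambda$ is Lagrangian, the right side is non-zero for some $\tau$, and
then $\tilde f_*\partial_t$ cannot be tangent to $\Lambda$. So $\tilde f$ lifts
to a map to $\tilde X$ which pulls $\tilde E$ back to $\tilde E$. The lift
multiplies $\beta^*\sigma^2$ by 4, and the divisor of this form is $\tilde E$.
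Hence the lift is \'etale, and we conclude by (\ref{bl}).

\medskip

Write $D_P$ and $D_o$ for the divisors attached to $L_n$ on $P^\vee$ and
$\Sigma_o$. In both cases $\tilde f$ maps a general fiber of $\tilde E$
birationally onto a hyperplane section of $\Lambda$. So the coefficients in
(\ref{eff}) are $d_P=H\cdot D_P$ and $b_o=H\cdot D_o$. With $u_P=p\cdot L_n$ we
get, for every smooth cubic,
\begin{equation}\label{rec}
[L_{n+1}]=T[L_n]-\sum_P(u_P+d_P)\,p-\sum_ob_o[\Sigma_o].
\end{equation}

It remains to see how $d_P$ and $b_o$ change with $n$. A prime on a numerical
quantity will denote its value at time $n+1$. In the two cases treated below,
a general line $\gamma\subset P^\vee$ lies in $P^\circ$. Let $E_\gamma$ be the
part of $E_P$ over $\gamma$, and put $g_P=g|_{E_P}$. If $h_1,h_2$ are the
hyperplane classes on $P^\vee\times P^\vee$, then $E_\gamma$ has class
$h_1(2h_1+h_2)$. Thus $g_*E_\gamma=2P^\vee$, and Lemma 1(b) gives the following
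intersection numbers on $\Gamma$:
\begin{equation}\label{int}
\begin{aligned}
g^!L_n\cdot E_\gamma&=2u_P,\\
g_P^*D_P\cdot E_\gamma&=-d_P\,h_1h_2(2h_1+h_2)^2=-4d_P .
\end{aligned}
\end{equation}
We denote by $L^\sharp\subset\Gamma$ the strict transform of $L_{n+1}$.

\

{\bf 3. Inverse images for a very general cubic with a plane}

\

Let $V$ be very general among the cubics containing $P$. A dimension count
shows that $P$ is its only plane, so there is no Eckardt point. The form
$\kappa$ is general. Hence $P^\circ=P^\vee$, and $J$, which is the Hessian of
the cubic $\{m:\kappa(m^3)=0\}$, is smooth and different from this cubic.

For general $l\in J$, the surface $V\cap\Theta_l$ is the union of $P$ and a
smooth quadric meeting $P$ in $l\cup m$, with $m$ as in Lemma 1. Let
$R_l\subset X$ be the ruling of the quadric which contains $m$. The tangent
planes along $l$ other than $P$ have their residual lines in $R_l$. We must
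show that $L_n$ avoids $R_l$. The next lemma handles all iterates at once, by
means of two singular cubics.

\medskip

{\bf Lemma 7:} {\it For very general $l\in J$ and every $n$, the union of the
sets $C_n(z)$, $z\in R_l\setminus\{m\}$, has dimension at most one.}

\medskip

{\it Proof:} Complete $m,l,z$ to a skew quadrilateral on the quadric. Choose
coordinates, with coordinate points $e_0,\dots,e_5$, so that its sides are
$m=\langle e_0,e_2\rangle$, $l=\langle e_0,e_1\rangle$,
$z=\langle e_1,e_3\rangle$ and $\langle e_2,e_3\rangle$. Then $F$ belongs to
the vector space $W$ of cubic forms with
$$F|_{x_4=x_5=0}=a\,x_0x_3^2+c\,x_1x_2x_3,$$
and $ac\ne0$. The definition of a chain makes sense for every $F\in W$,
singular or not, and it is a closed condition. So $\dim C_n(z)$ is upper
semicontinuous on $W$. We claim that the closed set
$B=\{F\in W:\dim C_n(z)\ge2\}$ has codimension at least two in $\{ac\ne0\}$.

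Consider
\begin{align*}
F_1&=x_0x_3^2+x_1x_2x_3+x_4^3+x_1^2x_5,\\
F_2&=x_0x_3^2+x_1x_2x_3+x_4^3+x_1x_5^2+x_2^2x_5 .
\end{align*}
For $F_1$, the only tangent plane along $z$ is $\langle e_1,e_3,e_4\rangle$,
and it cuts out $3z$. So $C_n(z)=\{z\}$.

For $F_2$, the spaces $\{x_0=x_2=0\}$ and $\{x_0=x_1=0\}$ cut out two cones
$K_1,K_2$ with vertex $e_3$, over the irreducible curves $x_4^3+x_1x_5^2=0$ and
$x_4^3+x_2^2x_5=0$. Let $\langle e_3,q\rangle$ be a ruling of either cone, with
$q_3=0$, and let $v$ be a vector in a tangent plane along it. Expanding
$\sum v_i\,\partial_iF_2(se_3+tq)=0$ gives $v_0=0$ and $q_2v_1+q_1v_2=0$. For
the common ruling $q=e_5$ it also gives $v_1=0$. For any other ruling, exactly
one of $q_1,q_2$ is non-zero. In all cases the plane lies in the span of $K_1$
or of $K_2$, so the residual line is again a ruling. Since $z$ is a ruling of
$K_1$, we get $\dim C_n(z)\le1$. Thus $F_1,F_2\notin B$.

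Let $\Psi$ be the equation of a hypersurface component of $B$. The set $B$ is
invariant under the connected group generated by the diagonal matrices and by
$GL_2$ acting on $x_4,x_5$, so $\Psi$ is a semi-invariant. Give the
coefficient of the monomial $x^\nu$ the weight $\nu$. Then all terms of $\Psi$
have the same weight $w=(w_0,\dots,w_5)$, and $w_4=w_5$. Since
$\Psi(F_1)\ne0$, there are integers $k_i\ge0$ with
\begin{align*}
w={}&k_1(1,0,0,2,0,0)+k_2(0,1,1,1,0,0)\\
&+k_3(0,0,0,0,3,0)+k_4(0,2,0,0,0,1),
\end{align*}
and $k_4=3k_3$. All exponents of $F_2$ are orthogonal to
$r=(-10,-4,-1,5,0,2)$. Since $\Psi(F_2)\ne0$, we get $0=r\cdot w=-6k_4$. So
$w_4=w_5=0$, and $\Psi$ is a monomial in $a$ and $c$. This proves the claim.

The stabilizer of $P$ acts transitively on the quadrilaterals considered, and
the condition defining $B$ does not involve the fourth side. So the triples
$(F,l,z)$ with $\dim C_n(z)\ge2$ have codimension at least two. As $z$ moves in
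a curve, there is no such $z$ for a general pair $(F,l)$. Moreover, the example
$F_1$ shows that $C_n(z)$ is finite for a general triple, hence for all but
finitely many $z\in R_l$. The lemma follows.

\medskip

{\bf Proposition 8:} {\it For every $n$ one has $d_P'=2u_P+4d_P$.}

\medskip

{\it Proof:} Choose countably infinitely many $l$ as in Lemma 7. The surface
$L_0$ misses all the sets of that lemma, so $L_n$ misses
$R_l\setminus\{m\}$ for these $l$. Consequently,
\begin{equation}\label{avoid}
\hbox{if } J\not\subset L_n,\hbox{ then } L_n\cap R_l=\emptyset
\hbox{ for general } l\in J .
\end{equation}
Let $J^\sharp\subset E_P$ be the curve of the pairs $(l,m)$ with $lm\in\N$. Let
$\tilde X$ be the blow-up of $P^\vee$. By Lemma 1(c), $g$ lifts near $E_P$ to a
map $\tilde g$ to $\tilde X$.

A point of $\tilde E$ is a point $l\in P^\vee$ with a normal direction $v$.
Call a curve in $\tilde E$ {\it Legendrian} if $\sigma(v,dl)=0$ along it. With
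$t$ a local coordinate defining $E_P$, consider on $E_P$ the one-form
$$\theta=\sigma(\pi_*\partial_t,dl)=-\tfrac12\,\sigma(g_*\partial_t,dl').$$
It vanishes on the fibers of both projections of $E_P$, and by Lemma 1(c) it
has no zero outside $J^\sharp$. The form $\kappa(l\,l'\,dl)$ has the same two
properties. So the two forms have the same kernel outside $J^\sharp$.

We prove by induction that $J\not\subset L_n$ and that all components of
$\tilde L_n\cap\tilde E$ are Legendrian. For $n=0$ this holds because
$L_0\cap P^\vee$ is finite. Assume it for $n$. The lift $\tilde g$ maps
$L^\sharp\cap E_P$ into $\tilde L_n\cap\tilde E$, so $\theta$ vanishes on every
curve in $L^\sharp\cap E_P$.

Suppose that $J\subset L_{n+1}$. By (\ref{avoid}), one of these curves
dominates $J$ and is not $J^\sharp$. At its general point $(l,l')$, the
non-zero linear form $\kappa(ll'\,\cdot)$ vanishes on $l$ and on $dl$, so it
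defines the tangent line to $J$ at $l$. It also vanishes on $m$, since
$lm\in\N$. By Lemma 1(a) we get $\kappa(m^3)=0$ for general $m\in J$, which is
false. Hence $J\not\subset L_{n+1}$. A component of
$\tilde L_{n+1}\cap\tilde E$ is now either a fiber or lies over a curve other
than $J$. In the second case it is a component of $L^\sharp\cap E_P$, because
$\Gamma=\tilde X$ over $X\setminus S$. In both cases it is Legendrian, and the
induction is complete.

The two surfaces of $\Gamma$ over $J$ both contain $J^\sharp$, and
$g(J^\sharp)=J$. So neither lies in $g^{-1}L_n$, and Lemma 6 gives
$g^!L_n=L^\sharp+g_P^*D_P$ near $E_\gamma$. By (\ref{avoid}), $L^\sharp$ meets
$\pi^{-1}(\gamma)$ only in $E_P\setminus J^\sharp$. There the ideal of $P^\vee$
pulls back under $\pi$ to that of $E_P$, so $L^\sharp\cdot E_\gamma=d_P'$.
Now (\ref{int}) gives $2u_P=d_P'-4d_P$.

\

{\bf 4. Inverse images for the Fermat cubic}

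\

The Fermat cubic has 405 planes and 45 Eckardt points (\cite{DIO}, \cite{GK}).
Each plane contains three Eckardt points, and the automorphism group is
transitive on incident pairs $(o,P)$. The only classes in $H^2(\Sigma_o,\Q)$
invariant under the stabilizer of $o$ are the multiples of $H$. In suitable
coordinates on $P$ we have $\N=\langle x_0^2,x_1^2,x_2^2\rangle$, so
\begin{equation}\label{EP}
E_P=\{l_1l_2l_0'+l_0l_2l_1'+l_0l_1l_2'=0\},
\end{equation}
where $l_i,l_i'$ are the coefficients of $l,l'$. The curve $J$ is the triangle
of the lines $\ell=P^\vee\cap\Sigma_o$, $o\in P$.

We first describe $S$ near a point $l\in\Sigma_o$. Take coordinates with
$o=e_0$, $l=\langle e_0,e_2\rangle$ and $\Theta_l=\{x_1=x_3=0\}$, such that
$$F=x_0^2x_1+x_2^2x_3+x_2\,q(x_1,x_3,x_4,x_5)+c(x_1,x_3,x_4,x_5).$$
The restriction of $q$ to $U=\langle e_4,e_5\rangle$ is the second fundamental
form of $\Sigma_o$ at $l$. It is non-zero outside a finite set, and
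non-degenerate at a general point of each line $\ell$. A tangent vector to $X$
moves $e_0$ and $e_2$ by vectors $v_0,v_2\in U$, and it is tangent to
$\Sigma_o$ when $v_0=0$. Near $l$, the tangent planes are given by one linear
equation on $U$, whose two coefficients generate the ideal of $S$. The
derivative of this equation is $2q(v_0,\cdot)$, as one sees from the
coefficient of $x_0x_2$ in the partial derivatives of $F$ along the displaced
line. This has two consequences.

\smallskip

(i) On the blow-up of $\Sigma_o$, the indeterminacy locus of $\tilde f$ meets
all but finitely many fibers of $\tilde E$ in finite sets.

\smallskip

(ii) Near a general point of $\ell$ we have $S=\Sigma_o$ as schemes, and the
tangent planes of $\Sigma_o$ and $P^\vee$ meet in a line. So there are
coordinates $(v,w,\xi,\eta)$ with
$$\Sigma_o=\{\xi=w=0\},\qquad P^\vee=\{\xi=\eta=0\}.$$
Here $\Gamma$ is obtained by blowing up $\Sigma_o$ and then the strict
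transform of $P^\vee$. The exceptional divisors $E_o$ and $E_P$ meet
transversally along $Z=\ell\times\ell$. The ideals $(\xi,w)$ and $(\xi,w\eta)$
pull back to those of $E_o$ and $E_o+E_P$.

\smallskip

The surface $L_n$ may contain $\ell$. For a branch of $L_n$ along $\ell$, let
$i,j,k$ be the orders of vanishing of $w,\eta,\xi$. Summing over the branches
at a general point of $\ell$, put
$$\mu_o=\sum\min(k,i),\qquad \mu_P=\sum\min(k,j),\qquad
\mu=\sum\min(k,i+j),$$
and $\epsilon_\ell=\mu_o+\mu_P-\mu$. These numbers do not depend on the
coordinates. The first two are the multiplicities of $\ell$ in $D_o$ and $D_P$,
and $0\le\epsilon_\ell\le\mu_P$.

If $L_n$ is Lagrangian, then $\epsilon_\ell=0$. Indeed, by the normal form for
two Lagrangians meeting cleanly, we may assume that
$\sigma=dw\wedge d\eta+dv\wedge d\xi$. On a branch parametrized by $(v,t)$ we
then have $\xi_t=w_t\eta_v-w_v\eta_t$, so $k\ge i+j$.

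\medskip

{\bf Proposition 9:} {\it With $\epsilon_P=\sum_{\ell\subset P^\vee}
\epsilon_\ell$, one has}
$$d_P'-\epsilon_P'=2u_P+4d_P-\epsilon_P-\sum_{o\in P}D_o\cdot\ell .$$

{\it Proof:} Let $t_o,t_P$ be equations of $E_o,E_P$ at a general point of $Z$.
Since $g(E_o)\subset\Sigma_o$ and $g(E_P)\subset P^\vee$, the function $g^*w$
is divisible by $t_o$, and $g^*\xi$ is divisible by $t_ot_P$. By (\ref{EP}),
$g_P^*\ell$ is reduced along $Z$, so $g^*w/t_o$ is a unit. By Lemma 1(c),
$g^*\eta/t_P$ is a unit. Hence $g$ lifts to the chart $(v,w,\eta,\xi/w\eta)$ of
$\Gamma$, and the lift pulls $E_o$ and $E_P$ back to themselves. It is \'etale,
as in Lemma 6, because the divisor of $\pi^*\sigma^2$ is $E_o+E_P$.

So $Z$ has the same multiplicity in $g^!L_n$ as in $\pi^!L_n$. Applying the
blow-up formula twice, we find that this multiplicity is
$(\mu-\mu_o)+\mu_o=\mu$. Its multiplicities in $g_P^*D_P$ and in
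$(g|_{E_o})^*D_o$ are $\mu_P$ and $\mu_o$. Lemma 6 applies to the other
components of $g^!L_n$ in $E_P$ and $E_o$. Thus, near $E_\gamma$,
$$g^!L_n=L^\sharp+g_P^*D_P+
\sum_{o\in P}\big((g|_{E_o})^*D_o-\epsilon_\ell Z\big).$$
The divisor $E_o$ meets $E_\gamma$ in one fiber of $Z$, which $g$ maps
isomorphically onto $\ell$. So $(g|_{E_o})^*D_o\cdot E_\gamma=D_o\cdot\ell$ and
$Z\cdot E_\gamma=-1$. By (ii), the branches of $L_{n+1}$ along $\ell$
contribute $\mu'-\mu_o'=\mu_P'-\epsilon_\ell'$ to $L^\sharp\cdot E_\gamma$.
Hence $L^\sharp\cdot E_\gamma=d_P'-\epsilon_P'$, and (\ref{int}) gives the
formula.

\medskip

{\bf Proposition 10:} {\it One has
$b_o'=6\,\Sigma_o\cdot L_n+10\,b_o-\sum_{P\ni o}d_P$.}

\medskip

{\it Proof:} Let $\tilde X$ be the blow-up of $\Sigma_o$, and let
$G\subset\tilde E$ be the ruled surface over a general hyperplane section of
$\Sigma_o$. By (i), $G$ contains finitely many indeterminacy points of
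$\tilde f$. Their total images have dimension at most one, since this holds
for the fibers of $\pi$ over the section. The tangent planes of $\Sigma_o$
through a general point touch $\Sigma_o$ along its intersection with a polar
quadric, so $G\dashrightarrow\Sigma_o$ has degree 6. Therefore
$\tilde f^*[L_n]\cdot G=6\,\Sigma_o\cdot L_n$.

By (\ref{eff}), (i) and Lemma 6, the class $\tilde f^*[L_n]$ is represented by
a cycle which near $G$ equals
$$\tilde L_{n+1}+\sum_{P\ni o}d_P\,\widetilde{P^\vee}
+(\tilde f|_{\tilde E})^*D_o .$$
The first two terms meet $G$ in $b_o'$ and $\sum d_P$. The contribution of the
third is a linear function of the class of $D_o$, invariant under the
stabilizer of $o$. So it equals $b_o/3$ times its value at $H$.

Put $\zeta=-\tilde E|_{\tilde E}$. A general fiber of $\tilde E$ maps
birationally onto a plane cubic, so $(\tilde f|_{\tilde E})^*H=7H+3\zeta$. The
normal bundle of $\Sigma_o$ is its cotangent bundle, whence
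$\zeta H^2=\zeta^2H=3$ on $\tilde E$. The value at $H$ is thus
$-\zeta H(7H+3\zeta)=-30$, and the third term contributes $-10b_o$.

\

{\bf 5. Computation of the dynamical degrees}

\

The derivative of $\chi(\lambda)/\lambda^3$ is
$1+(330\lambda^2-3496\lambda+11616)/\lambda^4$, which is positive. So $\chi$
has a unique positive root $\lambda_*$, and $\lambda_*<31$ because
$\chi(31)=1305$.

\medskip

{\bf Theorem 11:} {\it For every smooth cubic fourfold $V$ one has
$\lambda_1=7$, $\lambda_3=28$ and $\lambda_4=16$. Moreover:

(a) If $V$ contains no plane, then $\lambda_2=31$.

(b) If $V$ contains a plane, then $14\le\lambda_2\le\lambda_*$. For a very
general cubic containing a plane, $\lambda_2=\lambda_*$.

(c) For the Fermat cubic, $\lambda_2=(17+3\sqrt{57})/2$.}

\medskip

{\it Proof:} Recall that $T$ satisfies (\ref{am}). It equals $f^*$ outside
$H^4$, and also on $H^4$ if there is no plane. So Theorem 4 gives the first
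assertion and (a). By log-concavity, $\lambda_2\ge\sqrt{7\cdot28}=14$ for
every $V$.

(b) Let $V$ be very general among the cubics containing $P$, and take $L_0$ of
class $H^2$. By (\ref{rec}) and Proposition 8, the pair $([L_n],d_P)$ evolves
under the linear map
$$(L,d)\mapsto\big(TL-(p\cdot L+d)\,p,\ \ 2\,p\cdot L+4d\big).$$
So the series $\sum(H^2\cdot L_n)t^n$ is a rational function. Its coefficients
are positive, so $1/\lambda_2$ is a pole, and $\lambda=\lambda_2$ is an
eigenvalue of the map. For an eigenvector $(L,d)$, with $u=p\cdot L$, we have
$$d=\frac{2u}{\lambda-4},\qquad
(\lambda-T)L=-\frac{\lambda-2}{\lambda-4}\,u\,p .$$
If $u=0$, then $L$ is an eigenvector of $T$ with eigenvalue at least 14. It is
thus a non-zero multiple of $\Delta$, contrary to $p\cdot\Delta=1$. So
$u\ne0$. Intersecting with $\Delta$ shows that $\lambda\ne31$. Solving for $L$
and intersecting with $p$, we get from Lemma 5
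$$1+\frac{\lambda-2}{\lambda-4}\left(\frac{1}{27(\lambda-31)}
-\frac{4}{9(\lambda+14)}+\frac{92}{27(\lambda-4)}\right)=0 .$$
Clearing denominators gives $\chi(\lambda)=0$, so $\lambda_2=\lambda_*$.

Any smooth cubic containing $P$ is a specialization of very general ones. The
graph of its $f^n$ is a component of the limit of their graphs, so
$(f^n)^*H^2\cdot H^2$ can only drop. Hence $\lambda_2\le\lambda_*$.

(c) Put $h=H^2\cdot L_n$ and $\delta=\Delta\cdot L_n$. Let $u,d,\epsilon$ be
the averages of $u_P,d_P,\epsilon_P$ over the planes. Let $b,s$ be the
averages of $b_o$ and $\Sigma_o\cdot L_n$ over the Eckardt points. By
(\ref{cone}), $\delta=6s+27u$.

Since $\Sigma_o^2=9$, relation (\ref{cone}) and transitivity give
$p\cdot\Sigma_o=-2$ for $o\in P$; for $o\notin P$ the two surfaces are
disjoint. The average of the classes $[\Sigma_o]$ therefore has intersection
$-2/15$ with each $p$ and, by (\ref{cone}) again, $3/5$ with each $\Sigma_o$.
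From (\ref{rec}) we obtain
$$s'=4s+54(u+d)-27b,\qquad h'=4h+45\delta-405(u+d)-135b .$$
The 27 lines of a cubic surface add up to $9H$. Averaging Propositions 9 and
10, and eliminating $s$, we arrive at
\begin{equation}\label{sys}
\begin{aligned}
\delta'&=31\delta-405(u+d),\\
u'&=\delta-27(u+d)+4u+6b,\\
b'&=\delta-27(u+d)+10b,\\
d'-\epsilon'&=2u+4d-b-\epsilon .
\end{aligned}
\end{equation}
Let $\rho=(17+3\sqrt{57})/2$ be the positive root of $\lambda^2-17\lambda-56$.

First take $L_0$ of class $\Delta$. All the $L_n$ are Lagrangian, so
$\epsilon=0$. Then (\ref{sys}) is a linear recurrence with characteristic
polynomial
$$(\lambda-1)(\lambda-4)(\lambda^2-17\lambda-56),$$
starting from $(\delta,u,b,d)=(27,1,0,0)$. The first values of $\delta$ are
$27$, $432$, $10962$, so this sequence is not a combination of $1$ and $4^n$.
Being rational, it involves both roots of the quadratic factor. It therefore
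grows like $\rho^n$, and $\lambda_2\ge\rho$.

Now take $L_0$ of class $H^2$, and put $\lambda=\lambda_2$. All our sequences
are $O(h_n)$, by the bound following (\ref{bl}). By submultiplicativity,
$\sum h_nt^n$ tends to infinity as $t$ increases to $1/\lambda$. Replace each
sequence $x_n$ by the limit of $\sum x_nt^n/\sum h_nt^n$ along a suitable
common sequence of such $t$. We obtain numbers $h=1,\delta,u,b,d,\epsilon$,
with $b,\epsilon\ge0$, satisfying the equations above with each prime replaced
by multiplication by $\lambda$.

Subtracting the third equation of (\ref{sys}) from the second gives $u=b$. The
last two equations become
$$\delta=(\lambda+17)b+27d,\qquad(\lambda-4)d=b+(\lambda-1)\epsilon .$$
Substituting in the first and cancelling $\lambda-1$, we find
$$(\lambda^2-17\lambda-56)\,b+27(\lambda-16)\,\epsilon=0 .$$
If $\lambda>\rho$, this forces $b=\epsilon=0$, hence $u=d=\delta=0$. The
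equation for $h$ then gives $\lambda=4$, a contradiction. So $\lambda_2=\rho$.

\medskip

{\bf Remark 12:} Dynamical degrees are Zariski lower semicontinuous in families
\cite{X}. So the smooth cubics with $\lambda_2\le28$ form a closed subset. By
Theorem 11 it is non-empty, and it is properly contained in the irreducible
divisor of cubics with a plane. Thus $f$ is cohomologically hyperbolic with
dominant degree $\lambda_2$ outside a closed subset of codimension at least
two. For the Fermat cubic it is cohomologically hyperbolic with dominant degree
$\lambda_3$. We do not know whether $\lambda_2=28$ for some smooth cubic.

\end{document}
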